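\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{On the odd cycle game on graphs of large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $(1:b)$ Maker-Breaker odd cycle game on the edge set of an arbitrary graph $G$. A question going back to Duffus, \L uczak and R\"odl asks whether Maker wins as soon as $\chi(G)$ is large in terms of $b$. Alon, Hefetz and Krivelevich showed that, for fixed $b$, chromatic number of order $\log n$ suffices on graphs with $n$ vertices. We show that $\chi(G)\ge Cb\ln(3b)\log^* n$ suffices, where $C$ is an absolute constant and $\log^*$ is the iterated logarithm. The proof rests on a new criterion for Maker's win, in terms of effective resistances, which does not involve $n$. We do not remove the remaining factor $\log^* n$.
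\end{abstract}

\maketitle

\section{Introduction}

In a Maker-Breaker game one player tries to occupy a prescribed structure and the other tries to stop her. Maker has no chance unless the board contains the structure. It is natural to ask for a converse: if the board contains the structure in a very strong sense, can she claim it even against an opponent who moves faster than she does?

In this paper we consider this question for odd cycles. In the \emph{$(1:b)$ odd cycle game} on a graph $G$, Maker and Breaker take turns claiming free edges of $G$. Maker takes one edge per move and Breaker takes $b$, until no edge is left. Maker wins if her edges contain an odd cycle, and Breaker wins otherwise. For $b=1$, strategy stealing shows that Maker, moving first, wins whenever $\chi(G)\ge5$, as $G$ is then not the union of two bipartite graphs. This argument breaks down already for $b=2$.

Duffus, \L uczak and R\"odl~\cite{DLR} asked whether large chromatic number guarantees Maker's win in the biased game as well. In their formulation the players claim vertices. The edge version, which is the one we treat, is studied in~\cite{AHK} and in~\cite[Question~1.1]{FGK}. It asks whether there is a function $f$ such that
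\[
\chi(G)\ge f(b)\quad\Longrightarrow\quad\text{Maker wins the $(1:b)$ odd cycle game on $G$.}
\]
Alon, Hefetz and Krivelevich~\cite{AHK} proved that, for fixed $b$, Maker wins on every $n$-vertex graph whose chromatic number is a large enough multiple of $\log n$. To our knowledge this is the best published bound for general graphs. Ferber et al.~\cite{FGK} obtained a bound independent of $n$ for graphs of linear minimum degree. For the game on the complete graph, see~\cite{BP,CMPSS}.

The logarithm has a simple source. A graph of large chromatic number has a subgraph of large edge-connectivity, and once the connectivity is logarithmic Maker can play in all cuts at once. Below that point Breaker may be able to disconnect the board, so a different approach is needed.

Our main result replaces the logarithm by the iterated logarithm. Let $\tow(0)=1$ and $\tow(i+1)=2^{\tow(i)}$, and let $\log^* n$ be the least $i$ with $\tow(i)\ge n$.

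\begin{theorem}\label{thm:main}
Let $b\ge1$ and let $G$ be a graph on $n\ge2$ vertices. If
\[
\chi(G)\ \ge\ 10^7\, b\ln(3b)\,\log^* n,
\]
then Maker wins the $(1:b)$ odd cycle game on $G$, even if Breaker starts.
\end{theorem}

In other words, for fixed $b$, a $k$-chromatic graph on which Breaker wins must have at least $\tow(\Omega(k))$ vertices. The dependence on $b$ is best possible up to the factor $\ln(3b)$, since on $K_n$ Breaker can prevent all cycles with bias $\lceil n/2\rceil$, see~\cite{BP}. We stress that Theorem~\ref{thm:main} falls short of a full answer to the question above, because the bound still depends on $n$.

Next, we describe the criterion for Maker's win on which the proof is built. Throughout the paper we fix $b$ and set
\[
\delta:=\frac1{1000\,b\ln(3b)},\qquad \Lambda:=\frac{64}{\delta}.
\]
A \emph{$\delta$-random} set of edges contains each edge independently with probability $\delta$. For a graph $H$ and a function $\phi\colon V(H)\to\R$ let
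\[
Q_H(\phi):=\sum_{xy\in E(H)}\bigl(\phi(x)+\phi(y)\bigr)^2 .
\]

\begin{definition}\label{def:weak}
Let $\omega$ be a set of edges. A vertex $v$ is \emph{weak in $(H,\omega)$} if there is a function $\phi\colon V(H)\to\R$ such that $\phi(v)=1$, $Q_H(\phi)\le\Lambda$, and $\phi(x)+\phi(y)=0$ for every $xy\in\omega\cap E(H)$. We denote by $w_H(v)$ the probability that $v$ is weak in $(H,\omega)$ when $\omega$ is $\delta$-random.
\end{definition}

One should think of $\phi$ as a proper $2$-colouring which fades out away from $v$. In electrical terms, $v$ is weak if the two copies of $v$ in the bipartite double cover of $H$ are at large effective resistance, even after the edges above $\omega$ have been contracted.

\begin{theorem}\label{thm:criterion}
Let $H$ be a connected subgraph of $G$ with at least one edge. If $w_H(v)\le1/8$ for every $v\in V(H)$, then Maker wins the $(1:b)$ odd cycle game on $G$, even if Breaker starts.
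\end{theorem}

The two theorems are related as follows. If Breaker wins, then by Theorem~\ref{thm:criterion} we can take $G$ apart in rounds, each time deleting the edges at vertices which are likely to be weak. We show that the vertices which are weak in any one round span a graph of chromatic number $O(\Lambda)$. There may be many rounds, but a vertex stays weak for a whole interval of them, and most edges join vertices whose intervals nearly agree. This allows us to combine the colourings of all rounds at the cost of a factor $O(\log^* n)$.

Section~\ref{sec:prelim} contains the tools we use. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:maker}. In Section~\ref{sec:colour} we prove two lemmas on colourings, and in Section~\ref{sec:main} we deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite. For a set of edges $\omega$ we write $H/\omega$ for the multigraph obtained from $H$ by contracting the edges of $\omega\cap E(H)$. We identify vertices and edges of $H$ with their images in $H/\omega$. The number of spanning trees of a multigraph $N$ is denoted by $\st(N)$.

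\subsection{Positional games}

We use Beck's biased version of the criterion of Erd\H os and Selfridge~\cite{ES}. As in~\cite{AHK}, it will be Maker who plays the blocking role.

\begin{theorem}[Beck \cite{Beck}]\label{thm:beck}
Let $\cE$ be a family of subsets of a finite board such that
\[
\sum_{A\in\cE}2^{-|A|/b}<\frac12 .
\]
Then a player who claims one element per move, against an opponent who claims $b$, can claim an element of every set in $\cE$, no matter who starts.
\end{theorem}

\subsection{Electrical networks}

Let $N$ be a connected multigraph with unit conductances. For $g\colon V(N)\to\R$ let $\cD(g):=\sum_{xy\in E(N)}(g(x)-g(y))^2$. We write $R(x,X)$ for the effective resistance between a vertex $x$ and a non-empty set $X$. It does not increase when edges are contracted or $X$ is enlarged, and $R(x,X)\le R(y,X)+1$ whenever $xy$ is an edge. For these and the other standard facts in this subsection, see~\cite{LP}.

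\begin{lemma}\label{lem:foster}
Let $Y\subseteq V(N)$ be a non-empty set whose vertices are at pairwise effective resistance at least $\delta$. For $y\in Y$ let $g_y$ be the function which is $1$ at $y$, is $0$ on $Y\setminus\{y\}$, and is harmonic elsewhere. Then $g_y\ge0$, $\sum_y g_y=1$, and $\sum_y\cD(g_y)\le2|Y|/\delta$.
\end{lemma}

\begin{proof}
The first two statements follow from the maximum principle. Eliminating the vertices outside $Y$ gives a network on $Y$ with the same effective resistances, and with conductances $c_{yz}\ge0$ satisfying $\cD(g_y)=\sum_{z\ne y}c_{yz}$. By Foster's theorem, $\sum_{\{y,z\}}c_{yz}R(y,z)=|Y|-1$. Hence $\sum_{\{y,z\}}c_{yz}\le|Y|/\delta$.
\end{proof}

The \emph{Gaussian free field} on $N$ rooted at $x_1$ is the random function $\psi\colon V(N)\to\R$ with $\psi(x_1)=0$ and density proportional to $\exp(-\cD(\psi)/2)$. We need two of its properties.

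\begin{enumerate}[(G1)]
\item Let $x_1\in X\subseteq V(N)$. Given the values of $\psi$ on $X$, the value $\psi(x)$ is Gaussian. Its mean is a convex combination of the given values, and its variance is $R(x,X)$.
\item If $N^+$ is obtained from $N$ by adding a set $Z$ of edges, then
\[
\frac{\st(N)}{\st(N^+)}=\Bigl(\E\exp\Bigl(-\frac12\sum_{xy\in Z}\bigl(\psi(x)-\psi(y)\bigr)^2\Bigr)\Bigr)^2 .
\]
\end{enumerate}
Property (G2) holds because, by the matrix-tree theorem, the normalising constant of the density equals $(2\pi)^{(|V(N)|-1)/2}\st(N)^{-1/2}$.

\subsection{Random subgraphs}

\begin{theorem}[Harris \cite{Harris}]\label{thm:harris}
If the elements of a finite set are chosen independently, then any increasing events $\cA_1,\dots,\cA_r$ satisfy $\Pr[\cA_1\cap\dots\cap\cA_r]\ge\prod_i\Pr[\cA_i]$.
\end{theorem}

The next lemma is a variant of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT}. What matters for us is that the bound is only logarithmic in the probability $2^{-p}$.

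\begin{lemma}\label{lem:sampling}
Let $e_1,e_2,\dots$ be an ordering of the edges of a graph and let $\omega$ be $\delta$-random. Let $\theta(e_s)$ be the probability that the ends of $e_s$ are not joined by a path in $\omega\cap\{e_1,\dots,e_{s-1}\}$. Then, for every integer $p\ge1$, every vertex set $U$ spans at most $2p|U|/\delta$ edges $e$ with $\theta(e)>2^{-p}$.
\end{lemma}

\begin{proof}
Fix $\theta>0$ and let $F$ be the set of edges $e$ inside $U$ with $\theta<\theta(e)\le2\theta$. It suffices to show that $|F|\le2|U|/\delta$, as we can then sum over $\theta=2^{-1},\dots,2^{-p}$.

Let $\omega_s:=\omega\cap\{e_1,\dots,e_s\}$, and call $e_s$ \emph{new} if its ends are not joined by a path in $\omega_{s-1}$. Let $F_0$ be the spanning forest of $F$ chosen greedily in the given order. Let $B$ be the set of new edges in $F_0$, and let $S$ be the set of new edges in $F\cap\omega$. Whether $e_s$ is new is independent of whether $e_s\in\omega$, so
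\[
\E|S|\ge\delta\theta|F|\qquad\text{and}\qquad\E|B|\le2\theta|U|.
\]
We show that $|S|\le|B|$ always holds, which finishes the proof.

Let $B_s:=B\cap\{e_1,\dots,e_s\}$ and $d_s:=\rk(\omega_s\cup B_s)-\rk(\omega_s)$, where $\rk$ is the number of edges in a spanning forest. We have $d_0=0$ and $d_s\ge0$, so it is enough to check that
\[
d_s-d_{s-1}\le\mathbf 1[e_s\in B]-\mathbf 1[e_s\in S].
\]
If $e_s$ is not new, or lies in neither $\omega$ nor $B$, then both sides are zero. Otherwise the first rank grows by at most one, and the second grows by one exactly when $e_s\in\omega$. This gives the inequality unless $e_s\in S\setminus B$. In that case $e_s\in F\setminus F_0$, so its ends are joined by a path of earlier edges of $F_0$. Each of these is in $B_{s-1}$ or has its ends joined in $\omega_{s-1}$. Thus the first rank does not grow, and $d_s-d_{s-1}=-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:maker}

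Let $\cZ$ be the family of all sets $Z\subseteq E(H)$ such that $H-Z$ is connected and bipartite, and every edge of $Z$ has both ends on the same side. As $H$ is connected, the complement of any maximal bipartite spanning subgraph of $H$ belongs to $\cZ$. Therefore, if Maker claims an edge of every $Z\in\cZ$, her graph is not bipartite.

In order to apply Theorem~\ref{thm:beck} we need to know that $\cZ$ has few members of each size. We show this by generating a random member of $\cZ$ which takes every value with reasonably large probability. Easo, Severo and Tassion~\cite{EST} count minimal cutsets in this way, see also~\cite{HST}, and our choice of the vertices $x_i$ below is modelled on an argument from~\cite{EST}.

Observe that every spanning tree of $H$ is disjoint from exactly one member of $\cZ$, namely the set of edges which are monochromatic in its proper $2$-colouring. Let $\ell:=\lceil\log_2(1/\delta)\rceil$, and let $\omega^*$ be the union of $\ell$ independent $\delta$-random subsets of $E(H)$. Take a spanning forest of $\omega^*$ and add to it a uniformly random spanning tree of $H/\omega^*$. Let $\pi(Z)$ be the probability that the resulting spanning tree of $H$ is disjoint from $Z$. Then $\sum_{Z\in\cZ}\pi(Z)=1$.

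\begin{lemma}\label{lem:count}
Under the assumption of Theorem~\ref{thm:criterion}, every $Z\in\cZ$ satisfies
\[
|Z|\ge\frac1{9\delta}\qquad\text{and}\qquad\pi(Z)\ge\exp\bigl(-25\,\delta\ln(1/\delta)\,|Z|\bigr).
\]
\end{lemma}

The theorem follows quickly from this lemma, so we give that deduction first.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We have $\ln(1/\delta)\le9\ln(3b)$, and hence $25\delta\ln(1/\delta)\le(\ln2)/(2b)$. By Lemma~\ref{lem:count}, every $Z\in\cZ$ satisfies $\pi(Z)\ge2^{-|Z|/(2b)}$ and $|Z|\ge100b$. Consequently
\[
\sum_{Z\in\cZ}2^{-|Z|/b}\le\sum_{Z\in\cZ}\pi(Z)\,2^{-|Z|/(2b)}\le2^{-50}.
\]
By Theorem~\ref{thm:beck}, Maker can claim an edge of every $Z\in\cZ$.
\end{proof}

The rest of this section proves Lemma~\ref{lem:count}. Fix $Z\in\cZ$, put $m:=|Z|$ and $N:=H-Z$, and let $\sigma\colon V(H)\to\{-1,1\}$ be a proper colouring of $N$. For a set of edges $\omega$ we write $R_\omega$ for effective resistance in $N/\omega$.

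The idea is that a part of $N$ which is far from the rest in effective resistance must meet many edges of $Z$, as otherwise its vertices would be weak. So $N$ consists of only $O(\delta m)$ well-connected parts, and we can afford to pay for each of them separately.

Let $\omega$ be $\delta$-random. Say that a vertex $x$ is \emph{near} a set $X$ if $\Pr[R_\omega(x,X)\le\delta]\ge1/2$. We choose vertices $x_1,x_2,\dots$ and write $X_i:=\{x_1,\dots,x_i\}$. The vertex $x_1$ is arbitrary. As long as some vertex is not near $X_{i-1}$, let $x_i$ be a vertex which is not near $X_{i-1}$ but has a neighbour in $N$ that is. Such a vertex exists because $N$ is connected. The process ends with a set $X=X_j$ such that every vertex is near $X$, and for $2\le i\le j$ we have
\begin{equation}\label{eq:anchors}
\Pr[R_\omega(x_i,X_{i-1})>\delta]\ge\tfrac12\qquad\text{and}\qquad\Pr[R_\omega(x_i,X_{i-1})\le2]\ge\tfrac12 .
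\end{equation}

\begin{claim}\label{cl:few}
We have $j\le9\delta m$.
\end{claim}

\begin{proof}
Expose $\omega\cap E(N)$. Let $Y$ consist of $x_1$ and all $x_i$ with $R_\omega(x_i,X_{i-1})>\delta$. By~\eqref{eq:anchors} we have $\E|Y|\ge j/2$. The vertices of $Y$ are at pairwise resistance more than $\delta$ in $N/\omega$. Let $g_y$, for $y\in Y$, be the functions given by Lemma~\ref{lem:foster} for $N/\omega$, regarded as functions on $V(H)$. The sets $U_y:=\{x: g_y(x)>1/2\}$ are pairwise disjoint. Hence, if $z_y$ is the number of edges of $Z$ which meet $U_y$, then $\sum_yz_y\le2m$.

Consider the function
\[
\phi_y(x):=\sigma(y)\,\sigma(x)\,\max\{2g_y(x)-1,\,0\}.
\]
It satisfies $\phi_y(y)=1$. An edge $xx'$ of $N$ contributes at most $4(g_y(x)-g_y(x'))^2$ to $Q_H(\phi_y)$, and this is zero if $xx'\in\omega$. An edge of $Z$ contributes at most $4$ if it meets $U_y$, and zero otherwise. So $Q_H(\phi_y)\le4\cD(g_y)+4z_y$. Recalling that $\Lambda=64/\delta$, we see that $y$ is weak in $(H,\omega)$ unless one of the following holds:
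\begin{enumerate}[(a)]
\item $\cD(g_y)>8/\delta$;
\item $z_y>8/\delta$;
\item $\omega$ contains an edge of $Z$ which meets $U_y$.
\end{enumerate}
By Lemma~\ref{lem:foster}, at most $|Y|/4$ vertices of $Y$ satisfy (a). At most $\delta m/4$ satisfy (b). As $\omega\cap Z$ has not been exposed yet, the expected number of those satisfying (c) is at most $2\delta m$. On the other hand, by the assumption of the theorem, the expected number of weak vertices in $X$ is at most $j/8$. Therefore
\[
\frac j8\ge\frac34\cdot\frac j2-\frac94\,\delta m,
\]
and the claim follows.
\end{proof}

Since $j\ge1$, the claim gives $m\ge1/(9\delta)$, which is the first statement of Lemma~\ref{lem:count}. It also gives $j\le m$.

We now turn to $\omega^*$. Call it \emph{good} if
\begin{enumerate}[(i)]
\item $\omega^*\cap Z=\emptyset$,
\item $R_{\omega^*}(x_i,X_{i-1})\le2$ for all $2\le i\le j$, and
\item $R_{\omega^*}(x,X)\le\delta$ for every end $x$ of an edge of $Z$.
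\end{enumerate}
Conditions (ii) and (iii) consist of at most $j+2m\le3m$ increasing events, all determined by $\omega^*\cap E(N)$. Each of them holds for a $\delta$-random set with probability at least $1/2$, and hence for $\omega^*$ with probability at least $1-2^{-\ell}\ge1-\delta$. Condition (i) is independent of them. By Theorem~\ref{thm:harris},
\begin{equation}\label{eq:good}
\Pr[\omega^*\text{ is good}]\ge(1-\delta)^{(\ell+3)m}.
\end{equation}

\begin{claim}\label{cl:trees}
If $\omega^*$ is good, then $\st(N/\omega^*)/\st(H/\omega^*)\ge\delta^{2j}e^{-8\delta m}$.
\end{claim}

\begin{proof}
By (i), the multigraph $H/\omega^*$ is obtained from $N/\omega^*$ by adding the edges of $Z$. Let $\psi$ be the Gaussian free field on $N/\omega^*$ rooted at $x_1$, and let $\cA$ be the event that $|\psi(x_i)|\le\sqrt\delta$ for all $i\le j$.

Expose $\psi(x_2),\dots,\psi(x_j)$ in this order. If the values seen so far lie in $I:=[-\sqrt\delta,\sqrt\delta]$, then by (G1) and (ii) the next one is Gaussian with mean in $I$ and variance at most $2$. The interval $I$ contains an interval of length $\sqrt\delta$ with one end at the mean. So the next value lies in $I$ with probability at least $\sqrt\delta/4\ge\delta$, and $\Pr[\cA]\ge\delta^j$.

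By (G1) and (iii), every end $x$ of an edge of $Z$ satisfies $\E[\psi(x)^2\mid\cA]\le2\delta$. Hence $\E[(\psi(x)-\psi(y))^2\mid\cA]\le8\delta$ for all $xy\in Z$. Jensen's inequality now gives
\[
\E\exp\Bigl(-\frac12\sum_{xy\in Z}\bigl(\psi(x)-\psi(y)\bigr)^2\Bigr)\ge\Pr[\cA]\,e^{-4\delta m}\ge\delta^je^{-4\delta m},
\]
and we conclude by (G2).
\end{proof}

Given a good $\omega^*$, the ratio in Claim~\ref{cl:trees} is the probability that our random spanning tree avoids $Z$. Combining~\eqref{eq:good} with the two claims, we obtain
\[
\pi(Z)\ge(1-\delta)^{(\ell+3)m}\,\delta^{18\delta m}\,e^{-8\delta m}.
\]
Write $\lambda:=\ln(1/\delta)$. As $\delta\le10^{-3}$, we have $\ell+3\le2.1\lambda$, $8\le1.2\lambda$ and $1-\delta\ge e^{-1.01\delta}$. Thus $\pi(Z)\ge e^{-25\delta\lambda m}$, and Lemma~\ref{lem:count} is proved. \qed

\section{Two lemmas on colourings}\label{sec:colour}

The game plays no role in this section. The first lemma will colour the weak vertices of a single round, and the second will tell each vertex which round to use.

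\subsection{Colouring weak vertices}

We map the vertices to the unit sphere in $\R^3$ so that the edges are as long as possible. Averaging the second variation over the coordinate directions is a standard device, both for harmonic maps into spheres~\cite{Leung} and for low-rank relaxations of the maximum cut problem~\cite{Mon,MMMO}. Here we localise it with the function $\phi$, which turns it into a bound at a single vertex.

\begin{lemma}\label{lem:sphere}
Every graph $H$ has a vertex colouring with $8$ colours, not necessarily proper, with the following property. For every vertex $v$ and every $\phi\colon V(H)\to\R$ with $\phi(v)=1$, at most $2Q_H(\phi)$ neighbours of $v$ have the same colour as $v$.
\end{lemma}

\begin{proof}
Choose unit vectors $f_x\in\R^3$, for $x\in V(H)$, which minimise $\sum_{xy\in E(H)}s_{xy}$, where $s_{xy}:=\langle f_x,f_y\rangle$. Colour $x$ by the signs of the three coordinates of $f_x$, counting zero as positive. Then $s_{xy}\ge0$ whenever $x$ and $y$ have the same colour.

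Let $P_x$ be the orthogonal projection onto the plane perpendicular to $f_x$. For $a\in\R^3$ put $\xi_x:=\phi(x)P_xa$, and replace each $f_x$ by
\[
\frac{f_x+t\xi_x}{|f_x+t\xi_x|}=f_x+t\xi_x-\frac{t^2}2|\xi_x|^2f_x+O(t^3).
\]
The objective is minimal at $t=0$, so its coefficient of $t^2$ is non-negative:
\[
\sum_{xy\in E(H)}\Bigl(\langle\xi_x,\xi_y\rangle-\frac{s_{xy}}2\bigl(|\xi_x|^2+|\xi_y|^2\bigr)\Bigr)\ge0 .
\]
We sum this over $a$ in an orthonormal basis. Since $\operatorname{tr}P_x=2$ and $\operatorname{tr}(P_xP_y)=1+s_{xy}^2$, we get
\[
\sum_{xy\in E(H)}\Bigl((1+s_{xy}^2)\,\phi(x)\phi(y)-s_{xy}\bigl(\phi(x)^2+\phi(y)^2\bigr)\Bigr)\ge0 .
\]
Substituting $2\phi(x)\phi(y)=(\phi(x)+\phi(y))^2-\phi(x)^2-\phi(y)^2$ yields
\begin{align*}
\sum_{xy\in E(H)}(1+s_{xy})^2\bigl(\phi(x)^2+\phi(y)^2\bigr)
&\le\sum_{xy\in E(H)}(1+s_{xy}^2)\bigl(\phi(x)+\phi(y)\bigr)^2\\
&\le2Q_H(\phi).
\end{align*}
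All terms on the left are non-negative, and each monochromatic edge at $v$ contributes at least $1$.
\end{proof}

\subsection{Interlaced sequences}

Suppose that every vertex $v$ of a graph carries a sequence $t_0(v)\le t_1(v)\le\dots\le t_k(v)$. We call these sequences \emph{interlaced} if $t_j(u)\le t_{j+1}(v)$ for all adjacent $u,v$ and all $j<k$.

The following lemma lets adjacent vertices agree on a number that lies in both their ranges. Its proof uses repeated dyadic splitting, as in the colourings of Cole and Vishkin~\cite{CV} and of type-graphs~\cite{AKRR}.

\begin{lemma}\label{lem:sync}
Let $K\ge1$, $L\ge0$ and $k\ge(11\cdot2^L-10)K$ be integers. Suppose that the vertices of a graph $\Gamma$ carry interlaced sequences $t_0(v)\le\dots\le t_k(v)$ with values in $\{0,\dots,\tow(L)\}$. Then there are partial functions $\tau_1,\dots,\tau_K$ from $V(\Gamma)$ to the integers such that
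\begin{enumerate}[(i)]
\item $t_0(v)\le\tau_i(v)\le t_k(v)$ whenever $\tau_i(v)$ is defined,
\item for every $v$, the value $\tau_i(v)$ is undefined for at most $2L+1$ indices $i$, and
\item if $u,v$ are adjacent and $\tau_i(u),\tau_i(v)$ are both defined, then $\tau_i(u)=\tau_i(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $L$. For $L=0$ set $\tau_i(v):=t_i(v)$ if $t_{i-1}(v)=t_i(v)$, and leave it undefined otherwise. The values lie in $\{0,1\}$, so (ii) holds. In (iii) we have $\tau_i(u)=t_{i-1}(u)\le t_i(v)=\tau_i(v)$, and symmetrically.

Now let $L\ge1$, and put
\[
k':=(11\cdot2^{L-1}-10)K,\qquad S:=2K+1+k',\qquad M:=S+K+1 .
\]
Then $2M\le k$. We keep the first $2M+1$ terms of each sequence and rename them $t_{-M}(v),\dots,t_M(v)$.

The \emph{level} of an integer $x\ge0$ is the largest $\nu$ such that $2^\nu$ divides $x+1$. The levels of $0,\dots,\tow(L)$ lie in $\{0,\dots,\tow(L-1)\}$, and every interval of non-negative integers has a unique element of maximal level. For $0\le p,q\le M$ let $J_v(p,q):=[t_{-p}(v),t_q(v)]$, and let $h_v(p,q)$ be the maximal level in this interval. We abbreviate $J_v(p):=J_v(p,p)$ and $h_v(p):=h_v(p,p)$. For adjacent $u,v$ and $p,q<M$, interlacing gives
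\begin{equation}\label{eq:nest}
J_u(p,q)\subseteq J_v(p+1,q+1),\qquad\text{and so}\qquad h_u(p,q)\le h_v(p+1,q+1).
\end{equation}
In particular, the sequences $h_v(2K+1)\le\dots\le h_v(S)$ are interlaced. They have $k'+1$ terms, so the induction hypothesis applies to them and gives partial functions $\eta_1,\dots,\eta_K$.

The level $\eta_i(v)$ tells $v$ what kind of point to look for. It remains to decide whether to look to the left or to the right. For $1\le i\le K+1$ let $A_i(v)$ be the statement
\[
h_v(S+i,\,i)\ge h_v(K+1-i,\,S+K+1-i).
\]
Note that $A_i(v)$ implies $A_{i+1}(v)$. Suppose that $\eta=\eta_i(v)$ is defined. Then
\begin{equation}\label{eq:eta}
h_v(K+i+1)\le h_v(2K+1)\le\eta\le h_v(S).
\end{equation}
We define $\tau_i(v)$ in the following three cases, and in no others.
\begin{enumerate}[(a)]
\item If $h_v(K+i)=\eta$, it is the unique point of level $\eta$ in $J_v(K+i)$.
\item If $h_v(K+i+1)<\eta$ and $A_i(v)$ holds, it is the largest integer below $t_0(v)$ of level at least $\eta$.
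\item If $h_v(K+i+1)<\eta$ and $A_{i+1}(v)$ fails, it is the smallest integer above $t_0(v)$ of level at least $\eta$.
\end{enumerate}

Property (i) is clear in case (a). In case (b), the statement $A_i(v)$ gives
\[
h_v(S+i,i)\ge\max\{h_v(S,0),h_v(0,S)\}=h_v(S)\ge\eta .
\]
As $J_v(0,i)$ contains no point of level at least $\eta$, there is such a point in the interval $[t_{-S-i}(v),t_0(v))$. So $\tau_i(v)$ exists and lies in the required range. In case (c) we get $h_v(K-i,S+K-i)\ge\eta$ in the same way, while $J_v(K-i,0)$ contains no point of level at least $\eta$. So again $\tau_i(v)$ lies in the required range.

For (ii), suppose that $\eta_i(v)$ is defined but $\tau_i(v)$ is not. By~\eqref{eq:eta}, either
\[
h_v(K+i)<h_v(K+i+1)=h_v(2K+1),
\]
or $A_{i+1}(v)$ holds while $A_i(v)$ fails. By monotonicity, each of these happens for at most one $i$. So at most $2(L-1)+1+2=2L+1$ values are undefined.

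For (iii), let $u,v$ be adjacent with $\tau_i(u)$ and $\tau_i(v)$ defined. Then $\eta_i(u)=\eta_i(v)=:\eta$. Suppose first that one of them, say $u$, is in case (a). Then $h_v(K+i+1)=\eta$ by~\eqref{eq:nest} and~\eqref{eq:eta}, so $v$ is in case (a) as well. Both $\tau_i(u)$ and $\tau_i(v)$ are points of maximal level in $J_v(K+i+1)$, and therefore they coincide.

Next, if $u$ is in case (b), then~\eqref{eq:nest} and $A_i(u)$ give
\begin{align*}
h_v(S+i+1,i+1)\ge h_u(S+i,i)&\ge h_u(K+1-i,S+K+1-i)\\
&\ge h_v(K-i,S+K-i).
\end{align*}
So $A_{i+1}(v)$ holds, and $v$ is not in case (c). We are left with the possibility that $u$ and $v$ are both in case (b) or both in case (c). Then $t_0(u)$ and $t_0(v)$ both lie in $J_u(1)$, which contains no point of level at least $\eta$. Hence $\tau_i(u)=\tau_i(v)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with three observations on Definition~\ref{def:weak}. First, $w_H(v)$ depends only on the component of $H$ containing $v$, and it does not increase when edges are added to $H$. Second, if $w_H(v)>0$, then there is a function $\phi$ with $\phi(v)=1$ and $Q_H(\phi)\le\Lambda$. Third, if $u$ and $v$ are joined by a path in $\omega\cap E(H)$, then every function witnessing that $v$ is weak in $(H,\omega)$ has $\phi(u)=\pm1$, so $u$ is weak as well. Hence
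\begin{equation}\label{eq:lipschitz}
|w_H(u)-w_H(v)|\le\Pr[\text{$u$ and $v$ are not joined by a path in $\omega\cap E(H)$}].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that Maker has no winning strategy. We construct a proper colouring of $G$ with fewer than $10^7\,b\ln(3b)\log^*n$ colours. Set
\[
L:=\log^*n,\qquad K:=4L,\qquad k:=(11\cdot2^L-10)K,\qquad\varepsilon:=2^{-11L}.
\]
Note that $L\ge1$ and $8(k+1)\le352L\cdot2^L\le2^{2L+9}$, so $(k+1)\varepsilon\le1/8$.

\smallskip\noindent
\textbf{Rounds.} By Theorem~\ref{thm:criterion}, every spanning subgraph $H$ of $G$ with at least one edge has a non-isolated vertex $v$ with $w_H(v)>1/8$. Starting from $G$, we repeatedly delete all edges at all such vertices. Each round isolates a new vertex, so no edge is left after some number $T\le n\le\tow(L)$ of rounds. Listing the graphs in reverse order, we get spanning subgraphs
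\[
H_0\subseteq H_1\subseteq\dots\subseteq H_T=G,
\]
where $H_0$ has no edges. Write $w_s:=w_{H_s}$, and say that the edges of $H_s$ which are not in $H_{s-1}$ are \emph{born at time $s$}. Every such edge has an end $v$ with $w_s(v)>1/8$.

Let $c_s$ be the colouring of $H_s$ given by Lemma~\ref{lem:sphere}. If $w_s(v)>0$, then at most $2\Lambda=128/\delta$ neighbours of $v$ in $H_s$ have the same colour as $v$ under $c_s$.

\smallskip\noindent
\textbf{Long and short edges.} Order the edges of $G$ by time of birth, breaking ties arbitrarily, and define $\theta$ as in Lemma~\ref{lem:sampling}. Call an edge $e$ \emph{long} if $\theta(e)>\varepsilon$, and \emph{short} otherwise. By that lemma, every vertex set $U$ spans at most $22L|U|/\delta$ long edges. Hence we can order the vertices so that each is joined by long edges to at most $44L/\delta$ earlier ones. If $uv$ is a short edge born at time $s$, then~\eqref{eq:lipschitz} gives
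\begin{equation}\label{eq:short}
|w_{s'}(u)-w_{s'}(v)|\le\varepsilon\qquad\text{for all }s'\ge s.
\end{equation}

\smallskip\noindent
\textbf{Choosing a round.} For every vertex $v$ the sequence $w_s(v)$ is non-increasing in $s$, and $w_0(v)=1$. For $0\le j\le k$ define
\[
t_j(v):=\max\bigl\{s:\ w_s(v)>\tfrac18-(j+1)\varepsilon\bigr\}.
\]
Then $t_0(v)\le\dots\le t_k(v)$, and $w_s(v)>0$ for all $s\le t_k(v)$.

Let $uv$ be a short edge born at time $s$. One of $w_s(u)$ and $w_s(v)$ exceeds $1/8$, so by~\eqref{eq:short} both exceed $1/8-\varepsilon$. That is,
\begin{equation}\label{eq:born}
s\le t_0(u)\qquad\text{and}\qquad s\le t_0(v).
\end{equation}
We may therefore apply~\eqref{eq:short} with $s'=t_j(u)$, which gives $t_j(u)\le t_{j+1}(v)$ for all $j<k$. Thus the sequences are interlaced on the graph $\Gamma$ of short edges. Let $\tau_1,\dots,\tau_K$ be the partial functions given by Lemma~\ref{lem:sync}. At every vertex, at least $K-(2L+1)\ge L$ of them are defined.

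\smallskip\noindent
\textbf{The colouring.} Let $q:=\lceil173/\delta\rceil$. Give each vertex $v$ the list of all triples
\[
\bigl(i,\ c_{\tau_i(v)}(v),\ a\bigr)\qquad\text{such that $\tau_i(v)$ is defined and $1\le a\le q$.}
\]
We colour the vertices greedily from their lists, in the order fixed above. Consider the moment when $v$ is to be coloured, and fix an index $i$ for which $s:=\tau_i(v)$ is defined.

Suppose that $uv$ is a short edge and that $u$ has already received a colour from the list of $v$ with first coordinate $i$. Then $\tau_i(u)$ is defined, so it equals $s$, and $c_s(u)=c_s(v)$. Since $s\ge t_0(v)$, the edge $uv$ belongs to $H_s$ by~\eqref{eq:born}. Since $s\le t_k(v)$, we have $w_s(v)>0$. It follows that there are at most $128/\delta$ such vertices $u$.

Summing over $i$, at least $L(q-128/\delta)\ge45L/\delta$ colours in the list of $v$ do not appear on any neighbour of $v$ in $\Gamma$. Long edges forbid at most $44L/\delta$ of these, so $v$ can be coloured. We conclude that
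\[
\chi(G)\le K\cdot8\cdot q\le\frac{32\cdot174\,L}{\delta}<10^7\,b\ln(3b)\log^*n . \qedhere
\]
\end{proof}

Finally, we point out where the dependence on $n$ comes from. It enters only through the bound $T\le n$ on the number of rounds, and the proof gives the same bound on $\chi(G)$ with $\max\{1,\log^*T\}$ in place of $\log^*n$. Any family of graphs that answers the question from the introduction in the negative must therefore need a number of rounds that grows like a tower of height linear in the chromatic number. We do not know whether such a family exists.

\end{document}
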